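\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\title{Mackenzie's conditions and the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\w}{{\boldsymbol{w}}}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\newcommand{\ft}{{\tilde f}}
\newcommand{\Ft}{{\tilde F}}
\newcommand{\Gt}{{\tilde G}}

\begin{document}

\begin{abstract}
We give a short proof of Voronov's theorem that double Lie algebroids
are equivalent to pairs of commuting homological vector fields. On
the cotangent bundle, with parity reversed, the commutativity of the
fields and Mackenzie's bialgebroid condition are the same equation.
\end{abstract}

\maketitle

\section*{Introduction}

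Mackenzie introduced double Lie algebroids as the infinitesimal
objects of double Lie groupoids and as a setting for the Drinfeld
double of a Lie bialgebroid~\cite{M98}. His definition places three
conditions on a double vector bundle $D$ whose sides are Lie
algebroids. The third is indirect: it requires the two duals of $D$
to form a Lie bialgebroid. Voronov~\cite{V06,V12} proved that the
whole definition amounts to one equation, $[Q_1,Q_2]=0$, for two
homological vector fields on the supermanifold $\Pi^2D$.

The proof in~\cite{V06} expands the conditions in structure
functions. It obtains six equations for the second condition and nine
for the third, and compares them with the components of the
commutator. That paper also gives a brief argument by functoriality,
which relies on the coordinate analysis for the structures on the
duals and for the second condition. Mackenzie~\cite{M11} later
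deduced the second condition from the others in his own framework.
Gracia-Saz, Jotz Lean, Mackenzie and Mehta~\cite{GJMM} described
split double Lie algebroids by pairs of representations up to
homotopy. Meinrenken and Pike~\cite{MP} gave a coordinate-free proof
of Voronov's theorem, using three Weil algebras and a Cartan calculus
relating them.

Here we prove the theorem by putting all the structures on
\textbf{one manifold}. The cotangent bundle $T^*D$ is a vector bundle
over $D$ and over each of its two duals. After a reversion of parity,
the two Lie algebroid structures become two functions $H_1$ and $H_2$
on it. Over $D$, the function $\{H_1,H_2\}$ is linear and represents
$[Q_1,Q_2]$. Over a dual of $D$, it is quadratic and represents the
error in the bialgebroid condition. So the two vanish together. The
second condition is the vanishing of the same commutator on the side
bundles.

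The proof uses no structure functions and no splitting of $D$. It
covers all three conditions and is valid, signs included, for
supermanifolds. Beyond the definitions, it assumes only the standard
descriptions of a single Lie algebroid and of its morphisms.

The ingredients are known. The three fibrations of $T^*D$ were
studied by Mackenzie~\cite{M05} and by Grabowski and
Rotkiewicz~\cite{GR}. The latter also consider homological
Hamiltonians on multi-graded symplectic manifolds, in connection with
multiple Lie algebroids in Voronov's sense. The description of a Lie
bialgebroid by commuting Hamiltonians is Roytenberg's~\cite{R}, and
for derived brackets see~\cite{KS04,V02}. Our last step is
Roytenberg's computation, and may also be seen as an infinitesimal
form of Voronov's functoriality argument. What we add is the use of
$T^*D$ to identify Mackenzie's structures with $Q_1$ and $Q_2$, which
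removes the calculations from the proof.

Section~\ref{sec.def} contains Mackenzie's definition and
Section~\ref{sec.prelim} the preliminaries. The theorem is stated in
Section~\ref{sec.main} and proved in Section~\ref{sec.proof}.

\subsection*{Terminology and notation}

Manifolds may be supermanifolds, a tilde denotes parity, and
commutators are graded. Functions and sections are local. On a vector
bundle, \textit{basic} and \textit{linear} functions are those of
weight $0$ and $1$ along the fibers. A vector field of weight $0$
preserves the basic functions, and so \textit{restricts} to the base.

A \textit{bracket} of parity $\varepsilon$ is a bilinear operation on
functions such that $X_f:=\{f,\,\cdot\,\}$ is a vector field of
parity $\ft+\varepsilon$ and
\[
 \{f,g\}=-(-1)^{(\ft+\varepsilon)(\tilde g+\varepsilon)}\{g,f\},
 \qquad X_{\{f,g\}}=[X_f,X_g].
\]
For a function $f$ on $N$, we write $\dot f$ for its differential
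regarded as a function on $TN$.

\section{Mackenzie's definition}\label{sec.def}

Consider a double vector bundle
\begin{equation}\label{eq.dvb}
 \begin{CD} D@>>> B\\ @VVV @VVV\\ A@>>> M \end{CD}
\end{equation}
Let $\w_1$ be the weight along the fibers of $D\to B$, and $\w_2$ the
weight along those of $D\to A$. There are local coordinates
$x^a,u^i,w^\a,z^\mu$ of weights $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$,
and changes of coordinates preserve weights. The \textit{core}
$K\to M$ is given by $u=w=0$.

The duals $D^{*B}$ and $D^{*A}$ of $D\to B$ and $D\to A$ have
coordinates $(x^a,w^\a,u_i,z_\mu)$ and $(x^a,u^i,w_\a,z_\mu)$, where
lower indices mark dual coordinates. Both are vector bundles over
$K^*$, which has coordinates $(x^a,z_\mu)$. Over $K^*$ they are dual
to each other under Mackenzie's pairing~\cite[\S9.2]{Mbook}
\begin{equation}\label{eq.pairing}
 \varphi=u^iu_i-w^\a w_\a .
\end{equation}

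We take the definition in its original long form, as
in~\cite{V06}.

\begin{de}\label{def.dla}
A \textit{double Lie algebroid} is a double vector
bundle~\eqref{eq.dvb} with Lie algebroid structures on its four
sides, such that the following conditions hold, together with those
obtained by exchanging $A$ and $B$.
\begin{description}
\item[Condition I] The projections, zero sections, additions and
 scalar multiplications of the vertical bundles are morphisms of the
 horizontal Lie algebroids.
\item[Condition II] The anchors $D\to TB$ and $A\to TM$ form a Lie
 algebroid morphism from $D\to A$ to the tangent prolongation
 $TB\to TM$.
\item[Condition III] (a) The projections $D^{*A}\to A$ and
 $K^*\to M$ form a Lie algebroid morphism from $D^{*A}\to K^*$ to
 $A\to M$. (b) The Lie algebroids $D^{*B}\to K^*$ and
 $D^{*A}\to K^*$ form a Lie bialgebroid.
\end{description}
\end{de}

The Lie algebroids in Condition III arise as follows. The Lie
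algebroid $D\to B$ defines a Lie--Poisson bracket on $D^{*B}$. Under
Condition I this bracket is also linear over $K^*$, as we shall see.
By means of $\varphi$, it therefore makes $D^{*A}\to K^*$ a Lie
algebroid. Exchanging $A$ and $B$, which replaces $\varphi$ by
$-\varphi$, gives the Lie algebroid $D^{*B}\to K^*$.

Lie algebroids $E$ and $E^*$ form a \textit{Lie
bialgebroid}~\cite{MX,KS95} if the homological vector field of $E$ is
a derivation of the Lie--Schouten bracket of $E^*$. Both are
structures on $\Pi E$, recalled below. This condition is unaffected
by the sign of the pairing.

\section{Parity reversion and Lie algebroids}\label{sec.prelim}

\subsection{Parity reversion}

Let $V$ be a vector bundle. In this subsection $g$ is a basic
function and $F,G$ are linear functions. The bundle $\Pi V$ has the
same basic functions as $V$. Its linear functions are the symbols
$F^\Pi$, of parity $\Ft+1$, with $(gF)^\Pi=gF^\Pi$.

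A vector field $X$ of weight $0$ on $V$ induces one on $\Pi V$ by
\[
 X^\Pi g=Xg,\qquad X^\Pi F^\Pi=(XF)^\Pi .
\]
This correspondence is bijective and preserves commutators. Likewise,
a bracket of weight $-1$ on $V$ induces a bracket of weight $-1$ and
of the opposite parity on $\Pi V$, its \textit{reversion}, by
\begin{equation}\label{eq.rev}
 \{F^\Pi,g\}=\{F,g\},\qquad \{F^\Pi,G^\Pi\}=\{F,G\}^\Pi .
\end{equation}
In other words, $X_{F^\Pi}=(X_F)^\Pi$. If the bracket on $V$ is even,
antisymmetry turns the first formula into
\begin{equation}\label{eq.rev2}
 \{g,F^\Pi\}=(-1)^{\Ft}\{g,F\}.
\end{equation}

On a multiple vector bundle, $\Pi_r$ denotes the reversion along the
fibers with weight $\w_r$. It preserves all weights. For the
bundle~\eqref{eq.dvb} we also write $\Pi_1D=\Pi_BD$ and
$\Pi_2D=\Pi_AD$. For a function $Z$ of weight $(1,1)$, put
$Z^{12}=(Z^{\Pi_1})^{\Pi_2}$ and $Z^{21}=(Z^{\Pi_2})^{\Pi_1}$.

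\begin{prop}\label{prop.swap}
Let $V$ be a double vector bundle.
\begin{enumerate}
\item[(a)] There is an isomorphism $\Pi_2\Pi_1V\cong\Pi_1\Pi_2V$,
 identical on the sides, under which $Z^{12}=-Z^{21}$ for all $Z$ of
 weight $(1,1)$.
\item[(b)] Under this isomorphism, the two brackets induced by a
 bracket of weight $(-1,-1)$ on $V$ differ by the factor $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $F$ and $G$ have weights $(1,0)$ and $(0,1)$, then
\[
 (FG)^{12}=(-1)^{\Gt}F^{\Pi_1}G^{\Pi_2}=-(FG)^{21}.
\]
In a chart, define the isomorphism by $(z^\mu)^{12}=-(z^\mu)^{21}$.
Every $Z$ is a combination of the $z^\mu$ and of such products $FG$,
with coefficients of weight $(0,0)$. So $Z^{12}=-Z^{21}$ for all $Z$,
and the chart is irrelevant.

(b) By (a), a field of weight $(0,0)$, such as $X_Z$, has the same
image for both orders of reversion. This image is the Hamiltonian
field of $Z^{12}$ for one bracket and of $Z^{21}=-Z^{12}$ for the
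other. Hence the sum $\sigma$ of the two brackets vanishes when one
argument has weight $(1,1)$. By weights, it remains to consider
coordinates $\xi$ and $\eta$ of weights $(1,0)$ and $(0,1)$. We have
$0=\sigma(\eta,\xi\eta)=\sigma(\eta,\xi)\,\eta$. Since
$\sigma(\eta,\xi)$ has weight $(0,0)$, it is zero.
\end{proof}

The isomorphism in (a) is the one used by Voronov~\cite{V12}. With it
we regard both bundles as a single bundle $\Pi^2V$.

\subsection{Lie algebroids}

A section $s$ of a vector bundle $E\to L$ defines a vertical vector
field $\p_s=s^i\,\p/\p u^i$ on $E$ and a linear function
$\ell_s=\p_s(u^iu_i)$ on $E^*$. It also defines a field $\iota_s$ of
weight $-1$ on $\Pi E$, by $\iota_sF^\Pi=(-1)^{\Ft}\p_sF$. We use two
standard facts; see~\cite{Va,V02} and~\cite[\S10.3]{Mbook}.

First, Lie algebroid structures on $E$, with anchor $a$, correspond
bijectively to homological vector fields $Q$ of weight $1$ on
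$\Pi E$, and also to even brackets of weight $-1$ on $E^*$. For basic
$g$ the correspondences are
\begin{align}
 \iota_{[s,t]}&=[[\iota_s,Q],\iota_t], & a(s)g&=[\iota_s,Q]\,g,
 \label{eq.cartan}\\
 \ell_{[s,t]}&=\{\ell_s,\ell_t\}, & a(s)g&=\{\ell_s,g\}.
 \label{eq.lp}
\end{align}
The bracket~\eqref{eq.lp} is the \textit{Lie--Poisson bracket}. Its
reversion is the \textit{Lie--Schouten bracket} on $\Pi E^*$. In
terms of the map $a\colon E\to TL$, the second formula
in~\eqref{eq.cartan} reads
\begin{equation}\label{eq.anchor}
 Qg=(-1)^{\tilde g}(a^*\dot g)^\Pi .
\end{equation}

Second, a vector bundle map $\Phi$ is a Lie algebroid morphism if and
only if $\Pi\Phi$ relates the homological fields. (Relatedness on
basic functions is the condition on anchors, and on linear functions
it is the condition on brackets.)

We also need the \textit{tangent prolongation} $TE\to TL$. For a
vector field $X$, define its complete and vertical lifts by
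$X^cf=Xf$, $X^c\dot f=(Xf)\dot{}\,$ and $X^vf=0$, $X^v\dot f=Xf$.
They satisfy
\begin{equation}\label{eq.lifts}
 [X^c,Y^c]=[X,Y]^c,\quad [X^c,Y^v]=[X,Y]^v,\quad [X^v,Y^v]=0.
\end{equation}
Sections of $TE\to TL$ are generated by the sections $s^c$, $s^v$
with $\p_{s^c}=(\p_s)^c$ and $\p_{s^v}=(\p_s)^v$. By
definition~\cite[\S9.7]{Mbook}, their brackets follow the
pattern~\eqref{eq.lifts} and their anchors are $a(s)^c$ and $a(s)^v$.
On $\Pi_{TL}TE=T(\Pi E)$ we have $\iota_{s^c}=(\iota_s)^c$ and
$\iota_{s^v}=(\iota_s)^v$. So~\eqref{eq.cartan}
and~\eqref{eq.lifts} show that the homological field of the tangent
prolongation is $Q^c$.

\subsection{Derived brackets}

Take a vector bundle with a bracket of weight $-1$, and a function
$\pi$ of weight $2$ such that $X_\pi$ is odd. For basic $f,g$ put
\[
 \{f,g\}_\pi:=\{\{f,\pi\},g\}.
\]
This function is again basic. Since $\{f,g\}=0$, the Jacobi identity
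shows that $\{\ ,\ \}_\pi$ has the antisymmetry of a bracket of the
opposite parity. In particular, it is a derivation in each argument.

The next statement says that one function carries both descriptions
of a Lie algebroid; compare~\cite{R}.

\begin{prop}\label{prop.derived}
Let $V$ be a double vector bundle with an even bracket of weight
$(-1,-1)$. Suppose that its sides are dual bundles $E$ and $E^*$,
whose linear functions have weights $(1,0)$ and $(0,1)$ respectively,
and that
\begin{equation}\label{eq.dual}
 \{\ell_s,F\}=\p_sF
\end{equation}
for all sections $s$ of $E$ and linear functions $F$ on $E$. Let
$\pi$ be an even function of weight $(2,1)$ on $\Pi_1V$ with
$\{\pi,\pi\}=0$. Then the restriction $Q$ of $X_\pi$ to $\Pi E$
defines a Lie algebroid structure on $E$, and its Lie--Poisson
bracket on $E^*$ is $\{\ ,\ \}_\pi$.
\end{prop}

\begin{proof}
The field $Q$ is odd, has weight $1$, and satisfies $[Q,Q]=0$.
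By~\eqref{eq.rev2} and~\eqref{eq.dual}, the field $X_{\ell_s}$
restricts to $\iota_s$ on $\Pi E$. Since $f\mapsto X_f$ takes
brackets to commutators, formulas~\eqref{eq.cartan} become
\[
 \ell_{[s,t]}=\{\{\ell_s,\pi\},\ell_t\},\qquad
 a(s)g=\{\{\ell_s,\pi\},g\}.
\]
These are formulas~\eqref{eq.lp} for $\{\ ,\ \}_\pi$. On two
functions of weight $(0,0)$, both brackets vanish.
\end{proof}

\section{Main statement}\label{sec.main}

\begin{de}[\cite{V06}]
A \textit{double Lie antialgebroid} is a double vector bundle with
two homological vector fields $Q_1$ and $Q_2$, of weights $(1,0)$ and
$(0,1)$, such that $[Q_1,Q_2]=0$.
\end{de}

Given Lie algebroid structures on the sides of~\eqref{eq.dvb}, let
$Q_{DB}$, $Q_{DA}$, $Q_{AM}$, $Q_{BM}$ be their homological fields,
on $\Pi_BD$, $\Pi_AD$, $\Pi A$, $\Pi B$ respectively.

\begin{thm}[Voronov]\label{thm.main}
Double Lie algebroid structures on $D$ correspond bijectively to
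double Lie antialgebroid structures on $\Pi^2D$. The correspondence
is
\begin{equation}\label{eq.q1q2}
 Q_1=(Q_{DB})^{\Pi_2},\qquad Q_2=(Q_{DA})^{\Pi_1}.
\end{equation}
\end{thm}

\begin{rem}
By weights, the three equations on $Q_1$ and $Q_2$ are equivalent to
$Q^2=0$ for $Q=Q_1+Q_2$. The phrase ``of total weight $1$''
in~\cite{V06} must be read as referring to such sums. As noted
in~\cite{V12}, a general field of total weight $1$ may also have
components of weights $(2,-1)$ and $(-1,2)$.
\end{rem}

\section{The three conditions}\label{sec.proof}

All our constructions are symmetric in $A$ and $B$, so we treat one
half of each condition.

\subsection{Condition I}

Applying $\Pi_1$ to the vertical structure maps gives the structure
maps of the vector bundle $\Pi_BD\to\Pi A$. The scalar
multiplications relate $Q_{DB}$ to itself exactly when $Q_{DB}$ has
$\w_2$-weight $0$. The projection then relates $Q_{DB}$ to $Q_{AM}$
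exactly when $Q_{AM}$ is the restriction of $Q_{DB}$. The other maps
impose nothing further. Indeed, $Q_{DB}$ takes linear functions to
linear functions, and a linear function $F$ pulls back to $0$ under
the zero section and to the sum of its two copies under addition.

Thus \textit{Lie algebroid structures satisfying Condition I
correspond bijectively, by~\eqref{eq.q1q2}, to pairs of homological
fields $Q_1$, $Q_2$ of weights $(1,0)$, $(0,1)$ on $\Pi^2D$.} From
now on we fix such a pair.

\subsection{Condition II}

By~\eqref{eq.anchor}, the anchor $a\colon D\to TB$ preserves $\w_2$
and covers the anchor of $A$. It therefore induces a map
$b=\Pi_2a\colon\Pi_AD\to T(\Pi B)$. Condition II says that $b$
relates $Q_{DA}$ to $Q_{BM}^c$. On functions $f$ on $\Pi B$ this
holds by Condition I, so only the functions $\dot f$ matter.

We claim that
\begin{equation}\label{eq.b}
 Q_1f=(-1)^{\ft}(b^*\dot f)^{\Pi_1}
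\end{equation}
for every function $f$ on $\Pi B$. Both sides are derivations in $f$.
For basic $f$ the claim is~\eqref{eq.anchor}. For $f=G^{\Pi_2}$, with
$G$ linear on $B$, formula~\eqref{eq.anchor} and
Proposition~\ref{prop.swap}(a) give
\[
 Q_1f=(-1)^{\Gt}(a^*\dot G)^{12}=(-1)^{\Gt+1}(a^*\dot G)^{21},
\]
which is again~\eqref{eq.b}. Now apply~\eqref{eq.b} to $f$ and to
$Q_2f=Q_{BM}f$:
\[
 [Q_1,Q_2]f=(-1)^{\ft}
 \bigl(Q_{DA}\,b^*\dot f-b^*\,Q_{BM}^c\dot f\bigr)^{\Pi_1}.
\]
Thus \textit{Condition II holds if and only if $[Q_1,Q_2]$
annihilates the functions on $\Pi A$ and on $\Pi B$.}

\subsection{The cotangent bundle}

Let $C=T^*D$, with its canonical even bracket. Denote the momenta
conjugate to $x^a,u^i,w^\a,z^\mu$ by $p_a,u_i,w_\a,z_\mu$, so that
$\{u_i,u^j\}=\delta_i^j$, and so on. Assign three weights
$(\w_1,\w_2,\w_3)$ as follows:
\[
\begin{array}{cccc}
 x^a\colon(0,0,0) & u^i\colon(1,0,0) & w^\a\colon(0,1,0)
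   & z^\mu\colon(1,1,0)\\[2pt]
 p_a\colon(1,1,1) & u_i\colon(0,1,1) & w_\a\colon(1,0,1)
   & z_\mu\colon(0,0,1)
\end{array}
\]
The weights of conjugate variables add up to $(1,1,1)$. Hence changes
of coordinates preserve weights, $C$ is a triple vector bundle, and
the bracket has weight $(-1,-1,-1)$.

Call the manifold whose functions are those of $\w_r$-weight $0$ the
\textit{$r$-th base}. The third base is $D$. The Hamiltonians of the
fields $\p_s$, for sections $s$ of $D\to B$, identify the first base
with $D^{*B}$. Similarly, the second base is $D^{*A}$. Reversing
parity, we obtain the following table:
\[
\begin{array}{c|ccc}
 & \text{first base} & \text{second base} & \text{third base}\\ \hline
 C       & D^{*B}          & D^{*A}          & D\\
 \Pi_1C  & D^{*B}          & \Pi_{K^*}D^{*A} & \Pi_BD\\
 \Pi_2C  & \Pi_{K^*}D^{*B} & D^{*A}          & \Pi_AD\\
 \Pi^2C  & \Pi_{K^*}D^{*B} & \Pi_{K^*}D^{*A} & \Pi^2D
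\end{array}
\]
On $\Pi^2C$ we use the even bracket of $\Pi_2\Pi_1C$.

By~\eqref{eq.rev}, on all four manifolds the bracket of two
coordinates is $\pm1$ if they are conjugate and $0$ otherwise. So the
brackets with the coordinates of the $r$-th base are, up to sign, the
partial derivatives along the fibers over that base. This has two
consequences.
\begin{enumerate}
\item[(i)] Restricting $X_H$ to the $r$-th base gives a bijection
 from functions $H$ of $\w_r$-weight $1$ to vector fields on that
 base.
\item[(ii)] A function $R$ of $\w_r$-weight $2$ is zero if and only
 if $\{\{f,R\},g\}=0$ for all functions $f,g$ on the $r$-th base.
\end{enumerate}

By (i), there is a unique function $\pi_1$ of $\w_3$-weight $1$ on
$\Pi_1C$ such that $X_{\pi_1}$ restricts to $Q_{DB}$. It is even, has
weight $(2,1,1)$, and satisfies $\{\pi_1,\pi_1\}=0$, again by (i). In
the same way $Q_{DA}$ gives a function $\pi_2$ of weight $(1,2,1)$ on
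$\Pi_2C$.

\begin{prop}\label{prop.pi}
On the first base of $\Pi_1C$, the bracket $\{\ ,\ \}_{\pi_1}$ is the
Lie--Poisson bracket of $D\to B$, and it is linear over $K^*$. On the
second base, $X_{\pi_1}$ restricts to the homological field of the
Lie algebroid $D^{*A}\to K^*$. The same holds for $\pi_2$, with
$A,B$ and $1,2$ exchanged.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop.derived} to $C$ twice.

For the weights $(\w_1,\w_3)$, the sides are $E=D$ and $E^*=D^{*B}$,
over $B$. Here~\eqref{eq.dual} holds because $\ell_s$ is the
Hamiltonian of $\p_s$. So $\{\ ,\ \}_{\pi_1}$ is the Lie--Poisson
bracket of $D\to B$. Its $\w_2$-weight is $1-2=-1$, that is, it is
linear over $K^*$.

For the weights $(\w_1,\w_2)$, the sides are $E=D^{*A}$ and
$E^*=D^{*B}$, over $K^*$, paired by $\varphi$. For $\p_s=\p/\p u^i$
and $\p_s=\p/\p w_\a$, the function $\ell_s=\p_s\varphi$ equals $u_i$
and $-(-1)^{\tilde\a}w^\a$ respectively. So~\eqref{eq.dual} follows
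from the canonical brackets. Therefore $X_{\pi_1}$ defines a Lie
algebroid structure on $D^{*A}\to K^*$ whose Lie--Poisson bracket is
the same bracket $\{\ ,\ \}_{\pi_1}$. By definition, this is the
structure in Condition III.
\end{proof}

\subsection{Condition III, and the end of the proof}

The homological field of $D^{*A}\to K^*$ and the field $Q_{DB}$ are
both restrictions of $X_{\pi_1}$. They therefore have the same
restriction to $\Pi A$, namely $Q_{AM}$. Thus \textit{Condition
III(a) always holds.}

For Condition III(b), consider on $\Pi^2C$ the odd functions
\[
 H_1=\pi_1^{\Pi_2},\qquad H_2=-\pi_2^{\Pi_1}.
\]
By~\eqref{eq.rev} and Proposition~\ref{prop.swap}(b), we have
$X_{H_1}=(X_{\pi_1})^{\Pi_2}$ and $X_{H_2}=(X_{\pi_2})^{\Pi_1}$. The
function
\[
 R=\{H_1,H_2\}=\{H_2,H_1\}
\]
has weight $(2,2,1)$. We look at it over two different bases.

\textit{Over the third base $\Pi^2D$.} The fields $X_{H_1}$ and
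$X_{H_2}$ restrict to $Q_1$ and $Q_2$, so $X_R$ restricts to
$[Q_1,Q_2]$. By (i), $R=0$ if and only if $[Q_1,Q_2]=0$.

\textit{Over the first base $\Pi_{K^*}D^{*B}$.} Here $X_{H_2}$ has
the same restriction $d$ as $X_{\pi_2}$. By
Proposition~\ref{prop.pi}, $d$ is the homological field of
$D^{*B}\to K^*$. Next, if $F$ is a function on $D^{*B}$ linear over
$K^*$, then $\{F^{\Pi_2},H_1\}=\{F,\pi_1\}^{\Pi_2}$
by~\eqref{eq.rev}. A second use of~\eqref{eq.rev} shows that
$\{\ ,\ \}_{H_1}$ is the reversion of $\{\ ,\ \}_{\pi_1}$. So it is
the Lie--Schouten bracket of $D^{*A}\to K^*$. Applying the odd
derivation $X_{H_2}$ to $\{\{f,H_1\},g\}$, we get
\[
 d\{f,g\}_{H_1}-\{df,g\}_{H_1}-(-1)^{\ft+1}\{f,dg\}_{H_1}
 =(-1)^{\ft}\{\{f,R\},g\}.
\]
Condition III(b) says that the left side vanishes for all $f,g$. By
(ii), this happens if and only if $R=0$.

Thus \textit{Condition III is equivalent to $[Q_1,Q_2]=0$.} We have
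seen that this equation implies Condition II. Together with the
description of Condition I, this proves Theorem~\ref{thm.main}.\qed

\begin{rem}
By (i), the manifold $\Pi^2C$ is the cotangent bundle of each of its
three bases. The proof can therefore be summarized as follows:
$T^*(\Pi^2D)$, with the Hamiltonians of $Q_1$ and $Q_2$, is
Roytenberg's double~\cite{R} of Mackenzie's bialgebroid over $K^*$.
\end{rem}

\end{document}
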